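# Constructing Continua with the Triple Midset Property on the Sphere

Claude

*Autonomous unpublished manuscript*

## Abstract

The midset of two points of a metric space is the set of points equidistant from both. Every midset of a segment has one point, and every midset of a circle has two. Whether a continuum can have exactly three points in every midset is an old question in metric topology, known to have a negative answer in the Euclidean plane. We answer the general question affirmatively. Our example is a union of three great semicircles in $\mathbb R^3$ with the Euclidean distance, so its ambient dimension is the smallest possible. Adding three short arcs gives a continuum with exactly four points in every midset. Without compactness we realize every finite cardinality, both by connected subsets of Euclidean space and by complete metrics on a half-line.

## 1. Introduction

Bisectors are among the simplest objects defined by a distance function. They bound Voronoi cells, and they separate the two points that generate them. A condition imposed on all the bisectors of a space can therefore determine its topology.

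The most basic condition is to prescribe their cardinality. A connected metric space whose bisectors, or *midsets*, are single points is an interval [Ber71]. A complete convex metric space whose midsets have two points is a circle [BN74, LV75]. These results, together with the work of Loveland and Wayment [LW74], lead to the next case:

> Is there a continuum in which every two distinct points have exactly three equidistant points? Is there one for any fixed finite number greater than two?

The difficulty is that the count must be exact for every pair. As a pair moves, equidistant points are created at tangencies, lost at endpoints and split at branch points, and all these events must cancel. Loveland [Lov90] and Loveland and Loveland [LL92] showed that no continuum in the Euclidean plane has three points in every midset. As far as we know, no example was available for any finite number greater than two, in any metric.

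We obtain the cancellation from the antipodal symmetry of the sphere. Our contributions are the following:

- we construct a continuum in $\mathbb R^3$ whose midsets all have exactly three points, which answers both questions (Theorem 1);
- we extend it to a continuum in $\mathbb R^3$ whose midsets all have exactly four points (Theorem 2);
- for every $n\ge1$, we construct non-compact connected spaces whose midsets all have exactly $n$ points, one Euclidean (Theorem 3) and one complete (Theorem 4).

We do not decide whether compact examples exist for $n\geq5$.

## 2. Related work

We review the results closest to ours, and refer to Hattori [Hat02] for a survey of midset properties.

**Characterizations by midsets** begin with Berard's theorem on intervals [Ber71]. Berard and Nitka [BN74] characterized the circle among complete convex spaces, and Loveland and Valentine [LV75] gave a short proof. The *double midset conjecture* [LW74] is the statement that a continuum with two-point midsets is a simple closed curve. We do not address that statement, but our examples show that it fails without compactness.

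**Plane continua** are the subject of the closest earlier work. Loveland [Lov90] proved that no arc or simple closed curve in the Euclidean plane has three points in every midset. Loveland and Loveland [LL92] proved that a plane continuum whose midsets are finite and pairwise homeomorphic is an arc or a simple closed curve. Our examples show that this classification extends neither to $\mathbb R^3$ nor to the round sphere.

**Sets with prescribed intersections** can be built by transfinite induction. Bagemihl and Erdős [BE54], extending a construction of Mazurkiewicz, obtain plane sets that meet every line in exactly $n\ge 2$ points. Such sets have $n$-point midsets, but the method does not produce continua. Our Euclidean examples are instead finite unions of circular arcs.

## 3. Background and notations

A *continuum* is a compact connected metric space with more than one point. Subsets of $\mathbb R^d$ carry the Euclidean distance unless we state otherwise.

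### 3.1. Midsets

**Definition 1** ([Hat02])**.** The *midset* of two distinct points $a,b$ of a metric space $(X,\rho)$ is
$$M(a,b)=\{x\in X:\rho(x,a)=\rho(x,b)\}.$$
The space has the *$n$-point midset property* ($n$-MP) if every midset has exactly $n$ points. The cases $n=2$ and $n=3$ are called the *double* and the *triple midset property*.

### 3.2. Spherical geometry

We write $\mathbb S^{d-1}$ for the unit sphere of $\mathbb R^d$. In the constructions below, a *plane* is a two-dimensional linear subspace $P\subset\mathbb R^d$, and $\pi_P$ is the orthogonal projection onto it.

**Definition 2.** A *section* of a plane $P$ is a subset of the great circle $P\cap\mathbb S^{d-1}$ that contains exactly one point from each of its antipodal pairs.

The main example is a *half-open semicircle*, that is, a closed great semicircle with one endpoint removed. A section need not be connected.

## 4. Method

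We first reduce the midset property to the injectivity of finitely many projections (Section 4.1). We then arrange three sections so that their union is a continuum (Section 4.2), and add a fourth (Section 4.3). Finally, we treat arbitrary $n$ without compactness (Section 4.4). All proofs are collected in Appendix A.

### 4.1. Counting with great circles

The bisecting hyperplane of two unit vectors passes through the origin. It therefore either contains a given great circle or meets it in one antipodal pair.

**Lemma 1.** *Let $H$ be a section of a plane $P$, and let $a,b$ be unit vectors with $\pi_P(a)\ne\pi_P(b)$. Then exactly one point of $H$ is equidistant from $a$ and $b$.*

**Proposition 1.** *Let $X\subset\mathbb S^{d-1}$ be the disjoint union of sections $H_1,\dots,H_n$ of planes $P_1,\dots,P_n$. If every $\pi_{P_i}$ is injective on $X$, then $X$ has the $n$-MP.*

In three dimensions, injectivity can be tested with a reflection.

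**Lemma 2.** *Let $X\subset\mathbb S^2$, let $\ell$ be a nonzero linear form on $\mathbb R^3$, and let $\sigma$ be the reflection in $P=\ker\ell$. If $\sigma(x)\notin X$ for every $x\in X$ with $\ell(x)<0$, then $\pi_P$ is injective on $X$.*

### 4.2. A pinwheel of three semicircles

A half-open semicircle is not compact. We repair this by placing the missing endpoint of each semicircle in the interior of another one, in cyclic order.

On $\mathbb R^3$ we use the linear coordinates
$$y_1=x_2+x_3,\qquad y_2=x_3+x_1,\qquad y_3=x_1+x_2,$$
with indices modulo 3. Distances are still measured in the orthonormal coordinates $x_i$.

**Definition 3.** The *pinwheel* is $X_3=A_1\cup A_2\cup A_3$, where
$$A_i=\{x\in\mathbb S^2:\ y_i=0,\ y_{i-1}\ge0\}.$$

To picture it, take the three vertices
$$p_1=\tfrac1{\sqrt3}(1,-1,1),\qquad p_2=\tfrac1{\sqrt3}(1,1,-1),\qquad p_3=\tfrac1{\sqrt3}(-1,1,1)$$
of an inscribed cube. The semicircle $A_i$ starts at $p_i$, passes through $p_{i+1}$ and ends at $-p_i$. Thus $X_3$ is the boundary of a spherical triangle with each side prolonged in one direction.

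**Lemma 3.** *The set $X_3$ is a continuum. It is the disjoint union of the sections $H_i=A_i\setminus\{p_i\}$ of the planes $P_i=\{y_i=0\}$, $i=1,2,3$.*

Only one of the three prolongations lies on the negative side of $P_i$. The reflection in $P_i$ sends it into the interior of the triangle, which contains no point of $X_3$. This gives our main result.

**Theorem 1.** *The continuum $X_3\subset\mathbb R^3$ has the triple midset property.*

### 4.3. A fourth great circle

Let $Q$ be the plane $\{y_1+y_2+y_3=0\}$. We attach three arcs of its great circle to the pinwheel by setting
$$B=\{x\in Q\cap\mathbb S^2:\ y_1y_2y_3\le0\},\qquad X_4=X_3\cup B.$$

**Lemma 4.** *The set $X_4$ is a continuum, and $B\setminus X_3$ is a section of $Q$.*

**Theorem 2.** *The continuum $X_4\subset\mathbb R^3$ has the $4$-MP.*

### 4.4. Arbitrary cardinalities

If one endpoint may remain missing, the semicircles can form a chain instead of a cycle. We attach each new semicircle near the start of the previous one and tilt it slightly into a new dimension.

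**Theorem 3.** *For every $n\ge1$ there is a path-connected set $Y_n\subset\mathbb S^n$ with the $n$-MP. It is a finite tree with one endpoint removed.*

The sets $Y_n$ are not complete. Complete examples come from a different construction, in which $n-1$ of the equidistant points lie beyond the given pair on a half-line. For $0<u\le v$, let
$$\omega(u,v)=\min\{\log(v/u),\,(n-1)\pi\},\qquad D_n(u,v)=v-u\cos\omega(u,v).$$
We set $D_n(0,v)=v$ for $v\ge0$, and extend $D_n$ symmetrically to $[0,\infty)^2$.

**Theorem 4.** *For every $n\ge1$, the function $\sqrt{D_n}$ is a complete metric on $[0,\infty)$ that induces the usual topology and has the $n$-MP.*

## 5. Applications

We now use the examples to mark the limits of the results recalled in Section 2.

### 5.1. Smallest ambient dimension

Together with the planar theorems, Theorem 1 determines where three-point midsets first occur.

**Corollary 1.** *The space $\mathbb R^d$ contains a continuum with the triple midset property if and only if $d\ge3$.*

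### 5.2. Continua on surfaces

Both of our continua lie on a two-dimensional sphere. The planar classification therefore depends on more than the dimension of the ambient space.

**Corollary 2.** *The round sphere $\mathbb S^2$, with its geodesic distance, contains continua with the $3$-MP and with the $4$-MP that are neither arcs nor simple closed curves.*

### 5.3. Characterizations of the circle

The case $n=2$ of Theorems 3 and 4 shows that compactness cannot be omitted from the double midset conjecture. It also shows that convexity cannot be weakened to path-connectedness in [BN74, LV75].

**Corollary 3.** *A path-connected space with the double midset property need not be a simple closed curve. This remains so among subsets of $\mathbb R^3$, and also among complete, locally compact metric spaces.*

## 6. Conclusions

We have shown that continua with the triple midset property exist, and that $\mathbb R^3$ is the first Euclidean space to contain one. The same argument gives a continuum with four-point midsets. For connected spaces, every finite positive cardinality occurs, even when the metric is required to be complete.

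The compact case with $n\ge5$ remains open. Restoring the missing endpoint of $Y_n$ does not settle it, because each pair equidistant from that endpoint then gains one more point in its midset. It would also be interesting to determine which finite graphs admit a metric with the triple midset property.

## Appendix A: Proofs

We restate each claim before proving it.

**Lemma 1.** *Let $H$ be a section of a plane $P$, and let $a,b$ be unit vectors with $\pi_P(a)\ne\pi_P(b)$. Then exactly one point of $H$ is equidistant from $a$ and $b$.*

*Proof.* Since $|a|=|b|$, every $x\in P$ satisfies
$$|x-a|^2-|x-b|^2=2\langle x,b-a\rangle=2\langle x,\pi_P(b-a)\rangle .$$
The unit vectors of $P$ orthogonal to the nonzero vector $\pi_P(b-a)$ form one antipodal pair. Exactly one of them lies in $H$. ∎

**Proposition 1.** *Let $X\subset\mathbb S^{d-1}$ be the disjoint union of sections $H_1,\dots,H_n$ of planes $P_1,\dots,P_n$. If every $\pi_{P_i}$ is injective on $X$, then $X$ has the $n$-MP.*

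*Proof.* For distinct $a,b\in X$, Lemma 1 shows that $M(a,b)$ meets each of the $n$ disjoint sets $H_i$ exactly once. ∎

**Lemma 2.** *Let $X\subset\mathbb S^2$, let $\ell$ be a nonzero linear form on $\mathbb R^3$, and let $\sigma$ be the reflection in $P=\ker\ell$. If $\sigma(x)\notin X$ for every $x\in X$ with $\ell(x)<0$, then $\pi_P$ is injective on $X$.*

*Proof.* Suppose that distinct $a,b\in X$ have the same projection. Since $|a|=|b|$, their components normal to $P$ are opposite and nonzero. Hence $\sigma$ exchanges $a$ and $b$, and $\ell$ is negative at one of them. This contradicts the hypothesis. ∎

**Lemma 3.** *The set $X_3$ is a continuum. It is the disjoint union of the sections $H_i=A_i\setminus\{p_i\}$ of the planes $P_i=\{y_i=0\}$, $i=1,2,3$.*

*Proof.* The unit vectors with $y_i=y_{i-1}=0$ are $\pm p_i$, and $y_{i+1}(p_i)>0$. Thus $A_i$ is a closed semicircle with endpoints $\pm p_i$, and $H_i$ is a section of $P_i$.

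A point of $A_i\cap A_{i-1}$ satisfies $y_i=y_{i-1}=0$ and $y_{i+1}=y_{i-2}\ge0$. Conversely, $p_i$ lies in both sets. Therefore
$$A_i\cap A_{i-1}=\{p_i\}.$$
Any two distinct indices are consecutive modulo 3, so the sets $H_i$ are pairwise disjoint. Since $y_{i-2}(p_i)>0$, the point $p_i$ is interior to the arc $A_{i-1}$ and belongs to $H_{i-1}$. Hence $H_1\cup H_2\cup H_3=X_3$.

Finally, $X_3$ is a union of three pairwise intersecting closed arcs, so it is compact and connected. ∎

**Theorem 1.** *The continuum $X_3\subset\mathbb R^3$ has the triple midset property.*

*Proof.* By Definition 3, every point of $X_3$ has the following property:

$$\text{at most one of } y_1,y_2,y_3 \text{ is negative, and they are not all positive.}\tag{$*$}$$

We show that $\pi_{P_1},\pi_{P_2},\pi_{P_3}$ are injective on any set $X\subset\mathbb S^2$ whose points all satisfy $(*)$.

Write $y_i(x)=\langle x,\nu_i\rangle$, where $\nu_1=(0,1,1)$, $\nu_2=(1,0,1)$ and $\nu_3=(1,1,0)$. Then $|\nu_i|^2=2$ and $\langle\nu_i,\nu_j\rangle=1$ for $j\neq i$. The reflection in $P_i$ is therefore $\sigma_i(x)=x-y_i(x)\nu_i$, and
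$$y_i(\sigma_ix)=-y_i(x),\qquad y_j(\sigma_ix)=y_j(x)-y_i(x)\quad(j\ne i).$$
Let $x\in X$ with $y_i(x)<0$. By $(*)$, its other two $y$-coordinates are nonnegative. All three $y$-coordinates of $\sigma_ix$ are then positive, so $\sigma_ix\notin X$. By Lemma 2, $\pi_{P_i}$ is injective on $X$.

Taking $X=X_3$, the theorem follows from Lemma 3 and Proposition 1. ∎

**Lemma 4.** *The set $X_4$ is a continuum, and $B\setminus X_3$ is a section of $Q$.*

*Proof.* On $Q$, the inequality $y_1y_2y_3\le0$ holds exactly when at most one $y$-coordinate is negative. Hence $B$ is the union of the three closed arcs
$$B_i=\{x\in Q\cap\mathbb S^2:\ y_{i-1}\ge0,\ y_i\ge0\}.$$
The endpoint of $B_i$ with $y_i=0$ lies in $A_i$. Thus $X_4$ is compact and connected.

Let $x\in Q\cap\mathbb S^2$. We distinguish two cases.

Case 1: no $y$-coordinate of $x$ vanishes. Then neither of $\pm x$ lies in $X_3$. Exactly one of them lies in $B$, because $y_1y_2y_3$ is an odd function.

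Case 2: $y_i(x)=0$ for some $i$. Then $y_{i-1}(x)=-y_{i+1}(x)\ne0$. Both of $\pm x$ lie in $B$, and only the one with $y_{i-1}>0$ lies in $X_3$.

In both cases, exactly one of $\pm x$ lies in $B\setminus X_3$. ∎

**Theorem 2.** *The continuum $X_4\subset\mathbb R^3$ has the $4$-MP.*

*Proof.* By Lemmas 3 and 4, $X_4$ is a disjoint union of sections of $P_1,P_2,P_3$ and $Q$. The points of $B$ also satisfy $(*)$, so the proof of Theorem 1 shows that the first three projections are injective on $X_4$.

Let $\ell=y_1+y_2+y_3=2(x_1+x_2+x_3)$. The reflection in $Q$ is $\sigma(x)=x-\frac13\ell(x)(1,1,1)$, which subtracts $\frac23\ell(x)$ from each $y$-coordinate.

A point $x\in X_4$ with $\ell(x)<0$ lies in some $A_i$. Hence
$$(y_{i-1},y_i,y_{i+1})(x)=(u,0,-t)\qquad\text{with } t>u\ge0 .$$
Put $c=\frac23(t-u)$, so that $0<c<t$. The corresponding coordinates of $\sigma x$ are $(u+c,\,c,\,c-t)$. None of them vanishes, so $\sigma x\notin X_3$. Also $\ell(\sigma x)>0$, so $\sigma x\notin B$.

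By Lemma 2, $\pi_Q$ is injective on $X_4$, and Proposition 1 applies. ∎

**Theorem 3.** *For every $n\ge1$ there is a path-connected set $Y_n\subset\mathbb S^n$ with the $n$-MP. It is a finite tree with one endpoint removed.*

*Proof.* In this proof, $H_i$ and $P_i$ denote new sections and planes, and $\pi_i=\pi_{P_i}$. By induction on $n$, we construct a point $o\in\mathbb S^n$ and pairwise disjoint half-open semicircles $H_i\subset P_i\subset\mathbb R^{n+1}$, $1\le i\le n$, none containing $o$. Writing $K_n=\{o\}\cup H_1\cup\dots\cup H_{n-1}$, we require that:

1. the missing endpoint of $H_1$ is $o$, and for $i>1$ the missing endpoint of $H_i$ is an interior point of $H_{i-1}$;
2. every $\pi_j$, $j\le n$, is injective on $K_n\cup H_n$;
3. every $\pi_j$, $j\le n$, is injective on the plane $P_n$.

By (1), $K_n$ is compact, and $Y_n=H_1\cup\dots\cup H_n$ is a finite tree with the endpoint $o$ removed. By (2) and Proposition 1, $Y_n$ has the $n$-MP.

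For $n=1$, take any half-open semicircle in $\mathbb R^2$. Now assume that the construction is done for $n$.

*Choice of the new semicircle.* Parametrize the great circle of $P_n$ by arc length as $h(\theta)$, with $H_n=h((0,\pi])$. By (2), the point $\pi_j(h(\theta))$ lies outside the compact set $\pi_j(K_n)$ for $0<\theta\le\pi$. By continuity at $\theta=\pi$, there is $\delta\in(0,\pi)$ such that this holds for all $0<\theta\le\pi+\delta$ and all $j\le n$.

Put $p=h(\delta)$ and $q=h(\delta+\pi/2)$. Then $p$ is interior to $H_n$, and $-p=h(\pi+\delta)\notin K_n\cup H_n$. Consider the half-ellipses
$$E_c=\{\cos\theta\,p+c\sin\theta\,q:\ 0\le\theta\le\pi\}.$$
Since $E_1=h([\delta,\pi+\delta])$, compactness gives $c\in(0,1)$, close to 1, such that
$$\pi_j(E_c)\cap\pi_j(K_n)=\emptyset\qquad\text{for all } j\le n. \tag{$\dagger$}$$
Let $e\in\mathbb R^{n+2}$ be a unit vector orthogonal to $\mathbb R^{n+1}$, and define
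$$q'=cq+\sqrt{1-c^2}\,e,\qquad P_{n+1}=\operatorname{span}(p,q'),$$
$$H_{n+1}=\{\cos\theta\,p+\sin\theta\,q':\ 0<\theta\le\pi\}.$$
The only point of $H_{n+1}$ in $\mathbb R^{n+1}$ is $-p$. Hence $H_{n+1}$ is disjoint from $K_{n+1}=K_n\cup H_n$. Its missing endpoint is $p$, so (1) holds.

*The old projections.* Let $j\le n$, and let $R$ be the orthogonal projection onto $\mathbb R^{n+1}$, so that $\pi_j=\pi_j\circ R$. Since $R$ maps $P_{n+1}$ isomorphically onto $P_n$, property (3) shows that $\pi_j$ is injective on $P_{n+1}$.

We have $R(H_{n+1})=E_c\setminus\{p\}$. This set misses $H_n$, because its only unit vector is $-p$. By (3), $\pi_j(H_{n+1})$ misses $\pi_j(H_n)$, and by $(\dagger)$ it misses $\pi_j(K_n)$. Together with (2), this shows that $\pi_j$ is injective on $K_{n+1}\cup H_{n+1}$.

*The new projection.* The map $\pi_{n+1}$ is the identity on $P_{n+1}$. For $x\in\mathbb R^{n+1}$ we have
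$$\pi_{n+1}(x)=\langle x,p\rangle\,p+c\,\langle x,q\rangle\,q',$$
which determines $\pi_n(x)$. Hence $\pi_{n+1}$ is injective on $K_{n+1}$.

If a unit vector $x$ projects into $H_{n+1}$, then its projection has norm 1, so $x=\pi_{n+1}(x)\in H_{n+1}$. Thus $\pi_{n+1}(K_{n+1})$ misses $H_{n+1}$. This establishes (2) and (3) for $n+1$. ∎

**Theorem 4.** *For every $n\ge1$, the function $\sqrt{D_n}$ is a complete metric on $[0,\infty)$ that induces the usual topology and has the $n$-MP.*

*Proof.* Write $D=D_n$ and $m=n-1$. The function $D$ is continuous, vanishes on the diagonal and satisfies $D(u,v)\ge|u-v|$. For $0<u<v$,
$$\partial_vD=1+\frac uv\sin\omega>0,\qquad \partial_uD=-\cos\omega-\sin\omega .$$
These formulas also hold where $\omega=m\pi$, since $\sin\omega=0$ there. It follows that $D$ is 2-Lipschitz in each variable, and that $D(u,\cdot)$ is strictly increasing on $[u,\infty)$ for every $u\ge0$.

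*The metric.* Given $x,y,z$, let $\alpha\ge\beta$ be the two numbers $D(x,y)$ and $D(y,z)$. The Lipschitz bound and the inequality $D(u,v)\ge|u-v|$ give
$$D(x,z)\le\alpha+2\beta\le(\sqrt\alpha+\sqrt\beta)^2 .$$
So $\sqrt D$ is a metric. Since $|u-v|\le D(u,v)\le2|u-v|$, it is complete and induces the usual topology.

*The midsets.* Fix $0\le a<b$. We count the zeros of $f(x)=D(x,a)-D(x,b)$ in three ranges.

Case 1: $x<a$. Since $D(x,\cdot)$ is strictly increasing on $[x,\infty)$, there is no zero.

Case 2: $a\le x\le b$. We have $f(a)<0<f(b)$. If $x\le b/4$, then
$$D(a,x)\le x+a\le b/2<b-x\le D(x,b),$$
so $f(x)<0$. If $x\ge b/4$, then $0\le\omega(x,b)\le\log4<\pi/2$. In this range $D(x,b)$ decreases in $x$, so $f$ is strictly increasing. Hence there is exactly one zero in $[a,b]$.

Case 3: $x>b$. Put $\tau=\log(x/b)$ and $\lambda=a/b\in[0,1)$. Let $\eta(\tau)=\min\{\tau+\log(b/a),\,m\pi\}$, with $\eta\equiv m\pi$ if $a=0$. Then $f(x)=b\,\varphi(\tau)$, where
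$$\varphi(\tau)=\cos\big(\min\{\tau,m\pi\}\big)-\lambda\cos\eta(\tau).$$
For $\tau\ge m\pi$ we have $\varphi=(-1)^m(1-\lambda)\ne0$. For $k=0,\dots,m$, the value $\varphi(k\pi)$ is nonzero with sign $(-1)^k$. Therefore each interval $I_k=(k\pi,(k+1)\pi)$, $0\le k<m$, contains a zero.

On $I_k$ the function $\varphi$ is $C^1$, with $\varphi'=-\sin\tau+\lambda\sin\eta$. At a zero we have $\cos\tau=\lambda\cos\eta$, and so
$$\sin^2\tau=1-\lambda^2\cos^2\eta>\lambda^2\sin^2\eta .$$
Thus $\varphi'$ is nonzero with the same sign $(-1)^{k+1}$ at every zero in $I_k$, which forces that zero to be unique. This case contributes exactly $m$ zeros.

In total, $M(a,b)$ has $1+m=n$ points. ∎

**Corollary 1.** *The space $\mathbb R^d$ contains a continuum with the triple midset property if and only if $d\ge3$.*

*Proof.* Theorem 1 covers $d\ge3$. For $d\le2$, such a continuum would lie in the plane and have finite, pairwise homeomorphic midsets. By [LL92] it would be an arc or a simple closed curve. By [Lov90], no plane arc or simple closed curve has the triple midset property. ∎

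**Corollary 2.** *The round sphere $\mathbb S^2$, with its geodesic distance, contains continua with the $3$-MP and with the $4$-MP that are neither arcs nor simple closed curves.*

*Proof.* The geodesic distance $2\arcsin(|x-a|/2)$ is a strictly increasing function of $|x-a|$, so it defines the same midsets in $X_3$ and $X_4$ as the Euclidean distance. Both sets have a branch point at $p_1$. ∎

**Corollary 3.** *A path-connected space with the double midset property need not be a simple closed curve. This remains so among subsets of $\mathbb R^3$, and also among complete, locally compact metric spaces.*

*Proof.* Take $Y_2\subset\mathbb R^3$ from Theorem 3, and $([0,\infty),\sqrt{D_2})$ from Theorem 4. Neither space is compact. ∎
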